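# Local spectral density on trees with large connectivity: exact scaling functions on both sides of the Anderson transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Anderson model on a tree with branching number $m\to\infty$, hopping $V$ and disorder $W$, in the region $mV\ll W$ where the local density of states (LDOS) fluctuates strongly. The control parameter is $\kappa=4(mV/W)\ln m$, and the transition is at $\kappa=1$. In the localized phase, up to the threshold itself, we prove that the inverse participation ratio obeys
$$(1-P)\ln m\to-\tfrac12\int_0^\infty\ln\Big(1-\kappa\frac{\sin k}{k}\Big)dk .$$
In particular, $1-P_c\simeq 2.52/\ln m$. In the delocalized phase we prove that the typical LDOS and all its moments of order $q>1$ are governed by a correlation volume $m^{\ell(\kappa)+o(1)}$, where $\ell(\kappa)$ solves an explicit eigenvalue problem. For $\kappa\ge\pi$ this volume is $m\exp[(\pi/4+o(1))W/mV]$, which corrects the existing prediction for the pre-critical regime.

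## I. Introduction

Altshuler, Gefen, Kamenev and Levitov [1] related the decay of a quasiparticle in a quantum dot to the Anderson model on a tree with a large branching number $m$. The line shape of the quasiparticle becomes the LDOS of this model.

Mirlin and Fyodorov [2] showed that the LDOS fluctuates weakly for $mV\gg W$. They treated the vicinity of the transition, $mV/W\sim1/\ln m$, within a $\sigma$-model. There they found the critical divergence of the correlation volume and the estimate $1-P_c\sim1/\ln m$ for the inverse participation ratio (IPR). The coefficient in this estimate was left open, and so was the wide region between the transition and $mV\sim W$.

The position of the transition, predicted in Ref. [3], has since been established rigorously. Bapst [4] obtained its large-$m$ asymptotics from the criterion of Aizenman and Warzel [5], and mobility edges were located in Refs. [6].

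Less is known about observables at large $m$. Rizzo and Tarzia [7] found numerically that the jump of the IPR is followed by a square-root singularity, and that the jump appears to approach unity as $m$ grows. For the delocalized side the closest work is that of Herre, Karcher, Tikhonov and Mirlin [8]. They proposed to use the near-critical formula for the correlation volume [9] throughout the region of strong fluctuations.

Our aim is to find the exact large-$m$ behavior on both sides of the transition, with proofs, for the Anderson model itself. The logarithm of the imaginary part of the Green function turns out to perform a random walk with uniformly distributed steps. The two phases differ in the boundaries imposed on this walk.

Section II defines the model and states the results. Section III contains the basic estimates. The scaling function of the delocalized phase is analyzed in Sec. IV and shown to govern the LDOS in Sec. V. The IPR is calculated in Sec. VI. Section VII translates the results to quantum dots, and Sec. VIII is a summary.

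## II. Formulation of the problem

On the Bethe lattice with coordination number $m+1$ consider
$$H=\sum_i\epsilon_i|i\rangle\langle i|+V\sum_{\langle ij\rangle}\big(|i\rangle\langle j|+|j\rangle\langle i|\big).$$
The $\epsilon_i$ are independent, with a fixed density $w$ that is continuous and positive at the energy $E$. We define $W=1/w(E)$ and use it as the unit of energy. We assume
$$w(\epsilon)\le \frac{A}{1+(\epsilon-E)^2}, \tag{1}$$
which covers the box, Gaussian and Cauchy distributions. Put
$$g=mV,\qquad \kappa=4g\ln m .$$
All limits are taken along sequences with
$$m\to\infty,\qquad g\to0,\qquad \kappa\to\kappa_*\in(0,\infty]. \tag{2}$$

Let $G$ be $V$ times the diagonal element of $(H-E-i\eta)^{-1}$ at the root of a branch. It obeys the recursion [3]
$$G=\frac1{X-S},\qquad X=\frac{\epsilon-E}{V},\qquad S=i\eta'+\sum_{i=1}^mG_i . \tag{3}$$
Here $\eta'=\eta/V\le1$, and the $G_i$ are independent copies of $G$, independent of $X$. We write $Y=\operatorname{Im}S$, so that $\operatorname{Im}G=Y|G|^2$. The same sum with $m-1$ terms is called $S'$. At a site of the full lattice there are $m+1$ terms, and we write $S_0,Y_0,G_0$.

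The LDOS and the IPR are given by the usual expressions
$$\rho=\frac{\operatorname{Im}G_0}{\pi V},\qquad P=\lim_{\eta\to0}\frac{\eta'\langle|G_0|^2\rangle}{\langle\operatorname{Im}G_0\rangle}, \tag{4}$$
where any limit point may be taken for $P$. We call $E$ *localized* if $\operatorname{Im}G/\eta$ stays bounded almost surely as $\eta\to0$. This is the Simon–Wolff condition [10].

Let $\Lambda(\ell)$ be the largest eigenvalue of the operator
$$(Bf)(\xi)=\frac12\int_{|\xi-1|}^{\xi+1}f(\xi')\,d\xi' \tag{5}$$
on $L^2(0,\ell/2)$, with $f=0$ beyond $\ell/2$. For $\kappa>1$ define $\ell(\kappa)$ and $a_*$ by
$$\kappa\,\Lambda(\ell(\kappa))=1,\qquad a_*=(\ell(\kappa)-1)\ln m .$$

**Result A (delocalized side).** *Let $\kappa_*>1$. Uniformly in $0<\eta\le Ve^{-a_*}$, we have $\langle\rho\rangle\to1$ and*
$$\frac{\ln(m\rho)}{a_*}\to-1\ \text{ in probability},\qquad \frac{\ln\big(\langle\rho^q\rangle/m^{q-1}\big)}{a_*}\to q-1\ \text{ for each }q>1. \tag{6}$$
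*For $\kappa\ge\pi$ one has $\ell=1+\pi/\kappa$, that is, $a_*=\pi/(4g)$.*

The correlation volume $N_\xi=\langle\rho^2\rangle/\langle\rho\rangle^2$ is therefore $m\,e^{a_*(1+o(1))}$.

**Result B (localized side).** *Suppose $E$ is localized along the sequence (2). Then $\kappa_*\le1$ and*
$$(1-P)\ln m\to\Psi(\kappa_*),\qquad \Psi(\kappa)=-\frac12\int_0^\infty\ln\Big(1-\kappa\frac{\sin k}k\Big)dk . \tag{7}$$

Result B places no restriction on the distance to the threshold. It thus also determines $P_c$, for which the threshold is approached first, at fixed $m$.

Below, $C$ and $c$ denote positive constants independent of $m$ and $\eta$, and $m$ is sufficiently large.

## III. One step of the recursion

Introduce
$$\delta=g^{1/2},\qquad r=m/\delta=\delta/V,\qquad b=2\ln r .$$
Since $g\ge c/\ln m$, we have $2gb=\kappa(1+o(1))$.

The density of $X$ is at most $AV$, and it equals $V(1+o(1))$ on $|X|\le3r$. Integration over $X$ gives
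$$\mathbb P(|G|>u)\le 2AV/u,\qquad\langle\operatorname{Im}G\rangle\le\pi AV. \tag{8}$$
Now truncate the $|G_i|$ at $u$ and use the second moment of their sum. This bounds $\mathbb P(|S|>u)$ by $Cg/u+C[g\ln(u/V)/u]^2$. Hence
$$\mathbb P(|S|>u)\le Cg/u\qquad(u\ge r/2), \tag{9}$$
and likewise for $S'$ and $S_0$.

The average $\langle\rho\rangle_X$ over $X$ alone is the Poisson integral of $w$ at the point $E+VS_0$. Consequently
$$\langle\rho\rangle_X\le A,\qquad \langle\rho\rangle_X=1+o(1)\ \text{ for }|S_0|\le r. \tag{10}$$
In particular, $\langle\rho\rangle\to1$.

Let $\iota(G)$ be the indicator of $|G|\le r$. To control large values of $G$ and $S$ we use the weights
$$\varphi_0(G)=\begin{cases}1,&|G|\le r,\\ \delta^{-1}(r/|G|)^{1/2},&|G|>r,\end{cases}\qquad \chi(S)=\begin{cases}1,&|S|\le2r,\\ C_0(V|S|)^{-1/2},&|S|>2r,\end{cases}$$
with a large constant $C_0$. Put $D=|X-S|=1/|G|$. For a bounded function $f\ge0$ let
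$$I_f=2g\int_{\max(Y,1/r)}^{r}f(D)\frac{dD}D ,$$
with $I_f=0$ if $Y>r$. Then, uniformly in $f$ and $S$, including real $S$,
$$m\langle|G|\,\iota(G)f(D)\rangle_X\ge(1-o(1))I_f\qquad\text{if }|S|\le2r, \tag{11}$$
$$m\langle|G|\,\varphi_0(G)f(D)\rangle_X\le\chi(S)\big[(1+o(1))I_f+C\delta\sup f\big]. \tag{12}$$

To prove these bounds, normalize $\sup f=1$. In terms of $D>Y$ the measure $dX/D$ becomes $2\,dD/\sqrt{D^2-Y^2}$. It exceeds $2\,dD/D$ by a positive measure of mass at most $2\ln2$.

First let $|S|\le2r$. In the region $1/r\le D\le r$ we have $|X|\le3r$. This region gives (11), and it contributes at most $(1+o(1))I_f+Cg$ to (12). The region $D<1/r$ contributes at most $Cg/\delta=C\delta$. The region $D>r$ contributes at most $m/r=\delta$.

Now let $|S|>2r$. The region $D>|S|/2$ contributes at most
$$2m/|S|\le\min\big(\delta,\,2g/(V|S|)\big)\le C\delta(V|S|)^{-1/2}.$$
In the remaining region $|X|\ge|S|/2$. By (1), its contribution is at most
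$$\frac{C}{1+V^2|S|^2}\big[I_f+\delta+g\ln(1+V|S|)\big].$$
This completes the proof of (12).

We also need to average $\chi$ over all branches but one. Note that $\chi(S)\le C_0(V|S|)^{-1/2}$ for all $S$, and $\chi\le C\delta^{-1/2}$. Apply (9) to the event $|S'|>r$ if $|G|\le r$, and to the event $|S'|>|G|/2$ otherwise. The result is
$$\langle\chi(G+S')\rangle_{S'}\le\begin{cases}1+o(1),&|G|\le r,\\ C\delta^{1/2}\varphi_0(G),&|G|>r.\end{cases} \tag{13}$$
In the same way, $\langle\chi(S)\rangle$ and $\langle\varphi_0(G)\rangle$ tend to $1$.

## IV. Scaling function of the delocalized phase

Put $x=\ln Y$ and $x'=\ln\operatorname{Im}G=x-2\ln D$. For $f(D)=h(x')$ we find
$$I_f=g\int K_b(x,x')h(x')\,dx',\qquad K_b(x,x')=\mathbf 1\{|x-x'|\le b,\ x+x'\le0\}. \tag{14}$$
The first condition describes a walk with uniform steps. The second expresses the inequality $\operatorname{Im}G\le1/Y$, which is lost when the recursion is linearized in $Y$.

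The kernel vanishes for $x>b/2$. The substitution $\xi=1/2-x/b$ turns it into (5), so that
$$\|K_b\|_{L^2(-a,\infty)}=2b\,\Lambda(1+2a/b). \tag{15}$$

The operator $B$ is symmetric and Hilbert–Schmidt, with a nonnegative kernel. For $\ell>1$ it has a continuous principal eigenfunction $f\ge0$, which cannot be supported in $[0,1/2]$. Positivity of $f$ at $\xi'$ spreads to the interval $(|\xi'-1|,\xi'+1)$. Hence $f>0$ on $(1/2,\ell/2]$, and the variational principle shows that $\Lambda$ increases strictly for $\ell\ge1$. It is also continuous, with $\Lambda(1)=0$.

For $1<\ell\le2$ the eigenfunction is
$$f(\xi)=\cos\frac{\pi(\ell/2-\xi)}{2(\ell-1)}\qquad(1-\ell/2\le\xi\le\ell/2),$$
and zero elsewhere. Substitution in (5) gives $\Lambda=(\ell-1)/\pi$. Therefore
$$\ell(\kappa)=1+\pi/\kappa\qquad(\kappa\ge\pi). \tag{16}$$

For larger $\ell$, continue $f$ as an odd function and put $F(t)=\int_{\ell/2-t}^{\ell/2}f$. Then $F$ vanishes outside $(0,\ell)$ and satisfies $F(t)=F(\ell-t)$. Inside this interval,
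$$F'(t)=\tfrac\kappa2\,[F(t+1)-F(t-1)].$$
Equations of this kind can be solved interval by interval, as in Ref. [11]. Let $\ell=2+s$ with $0\le s\le1$, and put $\omega=\kappa/\sqrt2$. The pair $(F(t),F(t+1))$ equals
$$\Big(\sin\omega(t-\tfrac s2)+\sin\tfrac{\omega s}2,\ \ \sqrt2\cos\omega(t-\tfrac s2)\Big)\quad\text{on }[0,s],$$
$$\text{const}\cdot(\sin\vartheta,\ \cos\vartheta),\quad \vartheta=\tfrac\pi4+\tfrac\kappa4(2t-1-s),\quad\text{on }[s,1].$$
Continuity at $t=s$ requires
$$\tan\frac{\pi-\kappa(3-\ell)}4=\sqrt2\,\tan\frac{\kappa(\ell-2)}{2\sqrt2}. \tag{17}$$
We take both angles in $[0,\pi/2)$, which makes $f$ positive.

Equation (17) determines $\ell(\kappa)$ from $\kappa=\pi$ down to $\kappa=2\sqrt2\arctan(1/\sqrt2)\approx1.74$. Just below $\kappa=\pi$ it gives
$$\ell=1+\frac\pi\kappa+\frac{\pi^2}{12}\Big(\frac\pi\kappa-1\Big)^3+\dots$$
Thus the third derivative of the scaling function jumps at $\kappa=\pi$.

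For any $\kappa>1$, let $k\in(0,\pi)$ solve $\sin k/k=1/\kappa$. On the whole half-line, $\sin k\xi$ is an eigenfunction of (5) with eigenvalue $1/\kappa$. Cutting it off at $\xi=\pi/k$ removes a negative contribution to the integral. Cutting it off at $\pi/k-1$ removes a positive one. Hence
$$2\pi/k-2\le\ell(\kappa)\le2\pi/k. \tag{18}$$
This also shows that $\ell(\kappa)$ exists for every $\kappa>1$. As $\kappa\to1$ we get $\ell\simeq2\pi/\sqrt{6(\kappa-1)}$. This is the critical law of Ref. [2], including its coefficient, since the coupling constant used there satisfies $\alpha/\alpha_c=\kappa^2$.

Equations (36)–(39) of Ref. [8] amount to replacing $\ell$ by the upper bound in (18). At large $\kappa$ this bound is $2+2/\kappa+O(\kappa^{-2})$, which corresponds to a growth factor $\exp(W/2mV)$. The exact factor is $\exp(\pi W/4mV)$. No fixed power-law prefactor removes this difference.

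## V. Fluctuations of the LDOS: delocalized side

We now prove Result A. Fix $\zeta\in(0,1)$. The product $ga_*=\kappa(\ell-1)/4$ has a finite positive limit, so $a_*\to\infty$ and $\ln(1/g)=o(a_*)$.

By (15), the quantity $g\|K_b\|_{L^2(-a,\infty)}$ is at most $1-c$ for $a=(1-\zeta)a_*$. It is at least $1+c$ for $a=(1+\zeta)a_*$. For finite $\kappa_*$ this follows from the strict monotonicity of $\Lambda$, and for $\kappa_*=\infty$ from $\Lambda=(\ell-1)/\pi$. Changes of $a$ and $b$ by $O(1)$ do not affect these statements.

### A. Upper bound

Let $a=(1-\zeta)a_*$ and $y_0=e^{-a}$. On $[-a,\infty)$ solve
$$h=1+(1+c)\,gK_bh$$
by iteration. The kernel is supported in $[-a,a]^2$, so $\|K_b^n1\|_\infty\le2a\|K_b\|^{n-1}$. Therefore $1\le h\le C$, and $h$ has Lipschitz constant at most $Cg$.

Continue $h$ to $x<-a$ by $h(x)=h(-a)e^{(x+a)/2}$, and set $\Phi(y)=\sqrt y\,h(\ln y)$. The ratio $\Phi(y)/y$ is nonincreasing, so $\Phi$ is subadditive.

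For $Y\ge y_0$, Eq. (14) gives $I_f\le h(\ln Y)/(1+c)+Cg$. For $Y<y_0$ it gives $I_f\le Cg[1+2a+\ln(y_0/Y)]$. Using (12) and $h\ge1$ on $[-a,\infty)$, we obtain in both cases
$$m\langle\varphi_0(G)\Phi(\operatorname{Im}G)\rangle_X\le\chi(S)\big[(1-c')\Phi(Y)+C\sqrt{y_0}\big]$$
with $c'>0$.

Insert $\Phi(Y)\le\Phi(\eta')+\sum_i\Phi(\operatorname{Im}G_i)$ and average with the help of (13). Since $\eta'\le y_0$, the finite quantity $M=m\langle\varphi_0(G)\Phi(\operatorname{Im}G)\rangle$ satisfies
$$M\le(1-c'+o(1))M+C\sqrt{y_0}.$$
Thus $M\le C\sqrt{y_0}$. With probability $1-o(1)$ all the $|G_i|$ are at most $r$, so that $\varphi_0(G_i)=1$. Subadditivity and Markov's inequality now give
$$\mathbb P(Y_0>u\,e^{-a})\le Cu^{-1/2}+o(1)\qquad(u\ge1). \tag{19}$$

### B. Lower bound

Let $a=(1+\zeta)a_*$. Let $h\ge0$ be the principal eigenfunction on $[-a,\infty)$ of
$$K^-(x,x')=K_{b-1}(x+\tfrac12,x'+\tfrac12),$$
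continued by zero. Then $gK^-h\ge(1+c)h$, and $h>0$ on $[-a,-1/2)$. Moreover, $K_b(x+s,x')\ge K^-(x,x')$ for $0\le s\le1$. Define
$$M=m\big\langle\iota(G)\sqrt{\operatorname{Im}G}\;h(\ln\operatorname{Im}G)\big\rangle<\infty.$$

Call $S'$ *small* if $|S'|\le r$ and $\operatorname{Im}S'<e^{-a}$. Denote the probability of this by $p_0$. The events
$$\{|G_i|\le r,\ \operatorname{Im}G_i\ge e^{-a},\ S-G_i\text{ is small}\},\qquad i=1,\dots,m,$$
are disjoint. On the $i$-th event, $|S|\le2r$ and $\operatorname{Im}G_i\le Y\le2\operatorname{Im}G_i$. Equations (11) and (14) therefore yield
$$M\ge(1+c-o(1))\,p_0M. \tag{20}$$

We check that $M>0$ whenever $p_0>1/2$. In that case the event $\{|G|\le r,\operatorname{Im}G\le e^{-a}\}$ has positive probability. Let $x_1\le-a$ be the essential supremum of $\ln\operatorname{Im}G$ on it. Combining such a $G_1$ with a small $S'$, we have $|S|\le2r$ and $x_1-1<x<-a+1$ with positive probability.

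By (11), the next value of $\ln\operatorname{Im}G$, restricted to $|G|\le r$, then has positive density on $(x-b,\min(x+b,-x))$. If $x_1<-a$, this interval meets $(x_1,-a)$, contrary to the definition of $x_1$. So $x_1=-a$. The interval then contains $(-a,-a+1)$, where $h>0$, and hence $M>0$.

It follows from (20) that $p_0\le1-c$. Together with (8) and (9) this gives
$$\mathbb P(e^{-a}\le Y\le1,\ |S|\le r)\ge c.$$
On this event, and for $1\le u\le r$, the inequality $|X-\operatorname{Re}S|<u$ has conditional probability at least $Vu$. It forces $\operatorname{Im}G>e^{-a}/(2u^2)$.

The distribution function $\mathcal F(y)=\mathbb P(Y\le y)$ is at most $\mathbb P(\operatorname{Im}G\le y)^m$. Therefore
$$\mathcal F\big(e^{-a}/(2u^2)\big)\le e^{-cgu}\qquad(1\le u\le r). \tag{21}$$

Take $u=g^{-2}$ in (19) and (21), and recall that $\zeta$ is arbitrary. Since $Y_0$ stochastically dominates $Y$, we obtain $\ln Y_0/a_*\to-1$ in probability. Finally,
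$$m\rho=\frac{gY_0}{\pi|\epsilon-E-VS_0|^2},$$
and $VS_0\to0$ in probability. This proves the first part of (6).

### C. Moments

For $q>1$, integration over $X$ gives $\langle\rho^q\rangle_X\le C(VY_0)^{1-q}$. It also gives $\langle\rho^q\rangle_X\ge c(VY_0)^{1-q}$ when $|S_0|\le r$. The lower bound on the moments thus follows from (19).

For the upper bound keep $a=(1+\zeta)a_*$ and put $y_1=e^{-a}/(2r^2)$. By (21),
$$\langle Y^{1-q};\,Y>y_1\rangle\le C(e^a/g^2)^{q-1},\qquad\mathcal F(y_1)\le e^{-cm\delta}.$$
For smaller $Y$ we use
$$\mathcal F(y/u^2)\le\big[\mathcal F(y)+\mathbb P(|X-S|>u)\big]^m .$$
By (1) and (9), the last probability is at most $2^{-2^n-1}$ for $u=u_n=C2^{2^n}/V$. With $y_{n+1}=y_n/u_n^2$, induction gives $\mathcal F(y_{n+1})\le2^{-m2^n}$ for $n\ge1$.

On the other hand, $\ln(y_1/y_{n+1})\le C(2^n+n\ln m)$. Hence
$$\langle Y^{1-q};\,Y\le y_1\rangle\le\sum_{n\ge1}y_{n+1}^{1-q}\,\mathcal F(y_n)=o\big(e^{(q-1)a}\big).$$
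This completes the proof of Result A.

## VI. Inverse participation ratio: localized side and the threshold

Result A excludes localization for $\kappa_*>1$. For $\kappa_*<1$, Eqs. (12) and (13) with $f=1$ show that $M=m\langle\varphi_0\sqrt{\operatorname{Im}G}\rangle$ obeys $M\le(\kappa+o(1))(M+\sqrt{\eta'})$. Then $\operatorname{Im}G/\eta'$ is tight and, being monotone in $\eta$, almost surely bounded. This recovers the known threshold $\kappa=1+o(1)$ [3,4].

Assume now that $E$ is localized. By the spectral theorem, the resolvent applied to the root state converges in $\ell^2$ as $\eta\to0$. So $G$ and $S$ have real limits, to which Sec. III applies. The limits $Z=\lim\operatorname{Im}G/\eta'$ and $N=\lim Y/\eta'$ are finite and obey
$$Z=G^2N,\qquad N=1+\sum_{i=1}^mZ_i .$$
The $\ell^2$ convergence identifies $Z$ with the sum of $\prod G^2$ over all paths from the root. Thus $Z$ is the increasing limit of
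$$Z^{(0)}=G^2,\qquad Z^{(n+1)}=G^2\Big(1+\sum_iZ_i^{(n)}\Big).$$
We write $N'$ and $N_0$ for the sums with $m-1$ and $m+1$ terms.

### A. The transfer operator

Let $p$ be the density of $X-S'$. The operator of Ref. [3] is
$$(T\varphi)(G)=m\langle|G'|\varphi(G')\rangle,\qquad G'=\frac1{X-S'-G}.$$
Its kernel is $T(G,dG')=m\,p(G+1/G')\,dG'/|G'|$. We claim that there are a function $\varphi$ and a number $\lambda$ such that
$$T\varphi\le\lambda\varphi,\qquad\lambda\le1,\qquad\lambda\to\kappa_*,\qquad\iota\le\varphi\le(1+o(1))\varphi_0. \tag{22}$$

By (12) and (13), $T\varphi_0\le\kappa+o(1)$ for $|G|\le r$, and $T\varphi_0\le o(1)\varphi_0$ elsewhere. For $\kappa_*<1$ we can therefore take $\varphi=\varphi_0$. For $\kappa_*=1$ the exact inequality $\lambda\le1$ has to be deduced from localization. We do this with the regeneration method for Markov chains [12].

Let $p_y$ be the density of $X-S'$ restricted to the event $N'\le y$, and let $T_y$ be the corresponding kernel. Since $N'<\infty$, we have $p_y\uparrow p$ as $y\to\infty$. There are numbers $c_m\to1$ such that $p_y\ge c_mV$ on $[-2r,2r]$ for all $y\ge y(m)$. Set
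$$\beta(dG')=c_mg\,\iota(1/G')\frac{dG'}{|G'|},\qquad Q(G,dG')=T(G,dG')-\iota(G)\beta(dG').$$
Define $Q_y$ from $T_y$ in the same way. Both kernels are nonnegative.

Since $\beta(\varphi_0)\ge\beta(\iota)=\kappa+o(1)$, we have $Q\varphi_0\le o(1)\varphi_0$. Hence $\varphi=\sum_{n\ge0}Q^n\iota$ satisfies the last condition in (22), and
$$T\varphi=\varphi+(\beta(\varphi)-1)\,\iota .$$
It remains to show that $\beta(\varphi)\le1$.

The number $\beta(\varphi)$ is the total mass of the path measure
$$\sum_{n\ge1}\beta(dG_1)\,Q(G_1,dG_2)\cdots Q(G_{n-1},dG_n)\,\iota(G_n).$$
Suppose it exceeds $1$. Replace $Q$ by $Q_y$, and keep only paths with $n\le n_0$ and $1/R\le|G_j|\le R$. For large $y,n_0,R$ the mass still exceeds $1$.

Let $\mu$ be the image of this truncated measure under $u=2\sum_j\ln|G_j|$. It has compact support. It is also symmetric, because the reversal $G_j\mapsto1/G_{n+1-j}$ preserves the path measure and changes the sign of $u$.

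Now put $\sigma_x(dG)=m\,e^{x/2}\,\mathbb P(G\in dG,\ Z>e^x)$. For $z\ge y$ the events $\{Z_i>z,\ N-Z_i\le y\}$ are disjoint, and each implies $N>z$. Taking $z=e^x/G'^2$ gives
$$\sigma_x(dG')\ge\int\sigma_{x-2\ln|G'|}(dG)\,T_y(G,dG')\qquad(e^x/G'^2\ge y).$$
Insert $T_y=\iota\beta+Q_y$ and iterate $n_0$ times. The function $v(x)=\sigma_x(\iota)$ then satisfies
$$v(x)\ge(\mu*v)(x)\qquad\text{for }x\ge x_0=\ln y+2n_0\ln R. \tag{23}$$

The function $v$ is locally bounded. It is also positive everywhere. Indeed, $\mathbb P(|G|\le r,Z>z)>0$ for small $z$. Positivity passes from $z$ to $4z$ on requiring $|S'|\le r$ and $1/r<|X-S|<1/2$ in the next step.

Choose $k>0$ so small that $\hat\mu=\int\cos(ku)\,\mu(du)>1$ and $\mu$ is supported in $[-\pi/k,\pi/k]$. Let $\psi(x)=\sin k(x-x_0)$ on $[x_0,x_0+\pi/k]$, and $\psi=0$ elsewhere. The sine is negative on the two adjacent intervals, so $\mu*\psi\ge\hat\mu\,\psi$. Equation (23) and the symmetry of $\mu$ give
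$$\int v\psi\ge\hat\mu\int v\psi,$$
which is impossible. This proves (22), with $\lambda=1$.

### B. A sum rule and the distribution of $N$

Put $l(z)=1+\sqrt z-\sqrt{1+z}$. This function is increasing, and $l(z)\ge\sqrt z-z/2$. Let $M_n=m\langle\varphi(G)\sqrt{Z^{(n)}}\rangle$, so that $M_0=\langle T\varphi\rangle\le\lambda\langle\varphi\rangle$. Subadditivity of $\sqrt{1+z}-1$ and (22) give
$$M_{n+1}\le M_0+\lambda M_n-\lambda m\langle\varphi\,l(Z^{(n)})\rangle .$$
The $M_n$ are finite and nondecreasing. Replace $M_{n+1}$ by $M_n$ and let $n\to\infty$:
$$(1-\lambda)\,m\langle\iota\sqrt Z\rangle+\lambda\,m\langle\iota\,l(Z)\rangle\le\lambda(1+o(1)). \tag{24}$$
The first term is absent if $\lambda=1$.

For $|S|\le2r$, the event $1/r\le D\le\min(\sqrt N,r)$ has conditional probability at least $V\min(\sqrt N,r)$. On it $l(Z)\ge1/2$. So (24) implies $\langle\min(\sqrt N,r);|S|\le2r\rangle\le C/g$, and
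$$\mathbb P(N>y)\to0\qquad\text{for }y=g^{-4}. \tag{25}$$
We keep this value of $y$ from now on. Note that $\ln y=o(b)$.

Define a measure $\nu_m$ on $s\ge0$ by
$$\nu_m(F)=\big\langle\sqrt N\,F(b^{-1}\ln N);\ |S|\le2r\big\rangle .$$
Write $\bar F(s)=\frac12\int_{s-1}^{s+1}F$. For bounded $F\ge0$, Eq. (11) becomes
$$m\big\langle\iota\sqrt Z\,F(b^{-1}\ln Z)\big\rangle\ge(\kappa-o(1))\,\nu_m(\bar F). \tag{26}$$
Apply this with $F=1$ and with $F=\mathbf 1\{s<-b^{-1/2}\}$, and substitute in (24):
$$\int\Big[1-\lambda+\frac\lambda2\big(1-s-b^{-1/2}\big)_+\Big]\nu_m(ds)\le1+o(1). \tag{27}$$

For a bound in the other direction, consider the event $N\le y$ together with the events
$$\{|G_i|\le r,\ Z_i>y,\ |S-G_i|\le r,\ N-Z_i\le y\}.$$
All of them are disjoint, and $Z_i\le N\le2Z_i$ on the $i$-th one. Equations (25) and (26) give
$$\nu_m(F)\ge(1-o(1))\inf_{[0,\,b^{-1}\ln y]}F+(\kappa-o(1))\,\nu_m(\bar F_-), \tag{28}$$
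where $F_-(s)=\mathbf 1\{s>b^{-1}\ln y\}\inf_{[s,s+1/b]}F$.

By (27), $\nu_m([0,\frac12])\le C$. By (28), $\nu_m([s+\frac14,s+\frac12])\le C\nu_m([s,s+\frac14])$ for $s\ge\frac14$. Hence
$$\nu_m([0,s])\le Ce^{Cs}. \tag{29}$$

Let $\nu$ be any vague limit point of the $\nu_m$. Let $L(s,ds')=\frac12\mathbf 1\{|s-s'|\le1,\ s'\ge0\}\,ds'$ be the kernel of the uniform walk killed on leaving the half-line. Since $L1=1-\frac12(1-s)_+$, Eqs. (27) and (28) become
$$\nu(1-\kappa_*L1)\le1,\qquad \nu\ge\delta_0+\kappa_*\nu L. \tag{30}$$

These two inequalities fix $\nu$ in the range we need. The second gives
$$\nu\ge U=\sum_{n\ge0}\kappa_*^n\,\delta_0L^n .$$
A symmetric walk leaves the half-line almost surely, so the sum $U(1-\kappa_*L1)$ telescopes to $1$. Thus $U$ already saturates the first inequality, and $\nu=U$ on $[0,1)$. The relation $\nu-U\ge\kappa_*(\nu-U)L$ extends this equality to $[0,2)$.

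### C. Evaluation of the IPR

At finite $\eta$, the ratio defining $P$ in (4) equals $\langle\rho\,\eta'/Y_0\rangle/\langle\rho\rangle$. By (9) and (10),
$$1-P=(1+o(1))\langle1-1/N_0\rangle+o(g).$$
The function $\theta(z)=z/(1+z)$ satisfies
$$\sum_i\theta(Z_i)-\sum_{i\ne j}\theta(Z_i)\theta(Z_j)\le1-\frac1{N_0}\le\sum_i\theta(Z_i).$$
It is therefore enough to find $\tau=m\langle\theta(Z)\rangle$, provided that $\tau=O(g)$.

The event $|S|>2r$ contributes at most $Cmg/r=o(g)$ to $\tau$. For $|S|\le2r$,
$$m\langle\theta(Z)\rangle_X=g\int w\big(E+V(S+u)\big)\frac{N\,du}{u^2+N}\le\min\big(\pi Ag\sqrt N,\ m\big).$$
Put $s=b^{-1}\ln N$ and fix $\zeta>0$. For $s\le1-\zeta$ this average equals $\pi g\sqrt N(1+o(1))$. For $s\ge1+\zeta$ it is at most $g\sqrt N\,e^{-b(s-1-o(1))/2}$, which contributes $o(g)$ by (29). The remaining window contributes at most $Cg\,\nu_m([1-\zeta,1+\zeta])$. Since $U$ has no atom at $s=1$, letting $\zeta\to0$ gives
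$$1-P=\pi g\,U([0,1])\,(1+o(1)). \tag{31}$$

Let $d_n$ be the density at the origin of the uniform walk after $n$ steps,
$$d_n=\frac1\pi\int_0^\infty\Big(\frac{\sin k}k\Big)^ndk .$$
The quantity $\frac12\,\delta_0L^{n-1}([0,1])$ is the same density restricted to paths that stay positive at intermediate times. Almost surely, exactly one of the $n$ cyclic shifts of a closed path has this property [13]. The restricted density is therefore $d_n/n$. Using $g\ln m=\kappa/4$ in (31), we arrive at
$$(1-P)\ln m\to\frac\pi2\sum_{n\ge1}\frac{d_n}n\,\kappa_*^n=\Psi(\kappa_*), \tag{32}$$
which is Result B.

The first coefficients are $d_n=\frac12,\frac12,\frac38,\frac13,\frac{115}{384},\frac{11}{40},\dots$, and for large $n$
$$d_n=\sqrt{\frac3{2\pi n}}\,\Big[1-\frac3{20n}+O(n^{-2})\Big].$$
Summing the series with this tail gives $\Psi(1)\approx2.52$. For each $m$ we may choose $V$ in the localized phase as close to the threshold as we like. Hence every limiting value $P_c$ obeys
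$$1-P_c=\frac{\Psi(1)+o(1)}{\ln m}. \tag{33}$$
The term $n=1$, which describes resonances with nearest neighbors, equals $\pi/4$ and supplies less than a third of this coefficient.

The tail of the series also gives
$$\Psi(\kappa)=\Psi(1)-\pi\sqrt{3(1-\kappa)/2}+o\big(\sqrt{1-\kappa}\big). \tag{34}$$
This is the large-$m$ form of the square-root singularity reported in Ref. [7], with an explicit amplitude.

## VII. Application to the quasiparticle line shape

In the tree model of a quantum dot [1,2], a quasiparticle of energy $\mathcal E$ has $m\sim(\mathcal E/\Delta)^2$ and $V/W\sim1/g_T$. Here $\Delta$ is the level spacing and $g_T\gg1$ is the dimensionless conductance. Define $E_c'\sim\Delta g_T^{1/2}$ by $mV=W$, and let $E_c\sim\Delta(g_T/\ln g_T)^{1/2}$ be the threshold. Then $g=(\mathcal E/E_c')^2$, and $\kappa\to(\mathcal E/E_c)^2$ at fixed $\mathcal E/E_c$.

Below the threshold, the effective number of components of the line is
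$$P^{-1}\simeq1+\Psi(\mathcal E^2/E_c^2)/\ln g_T .$$
For $\sqrt\pi E_c\le\mathcal E\ll E_c'$, the typical spectral density is smaller than its Golden Rule value by the factor
$$\exp\big[-(\pi/4+o(1))(E_c'/\mathcal E)^2\big].$$
Between $E_c$ and $\sqrt\pi E_c$ this factor is $g_T^{\,1-\ell(\kappa)+o(1)}$. These statements concern the model with constant branching number. They do not address the accuracy of the mapping itself.

## VIII. Summary

We have determined the large-connectivity behavior of the LDOS on both sides of the Anderson transition. In the localized phase, $(1-P)\ln m$ converges to the explicit function $\Psi(\kappa)$, up to and including the threshold limit. The estimate $1-P_c\sim1/\ln m$ of Mirlin and Fyodorov thereby becomes an exact asymptotic formula for the Anderson model.

In the delocalized phase, the typical LDOS and its moments are governed by the function $\ell(\kappa)$. It covers the region left open in Ref. [2] and reduces to the critical law of that paper as $\kappa\to1$. Away from the threshold it differs from the extrapolation of Ref. [8]: the coefficient of $W/mV$ in $\ln N_\xi$ is $\pi/4$ rather than $1/2$. Both scaling functions are independent of the form of the disorder distribution.

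We have not estimated the rate of convergence in $m$. On the delocalized side, the crossover $mV\sim W$ and the window in which $\kappa-1$ vanishes with $m$ lie outside our results.
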